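\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,enumerate}

\def \C{{\mathbb C}}
\def \N{{\mathbb N}}
\def \R{{\mathbb R}}
\def \Z{{\mathbb Z}}
\def \CF{{\mathcal F}}
\def \CH{{\mathcal H}}
\def \ga{\gamma}
\def \Ga{\Gamma}
\def \om{\omega}
\def \hom{{\rm hom}}
\def \GL{\operatorname{GL}}
\def \H{\operatorname{H}}
\def \Hom{\operatorname{Hom}}
\def \prf{\noindent{\bf Proof: }}
\def \qed{\hfill $\square$\medskip}
\newcommand{\gen}[1]{\left\langle #1\right\rangle}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}

\begin{document}

\pagestyle{myheadings} \markright{INVARIANTS BY AVERAGING}

\title{Higher order invariants by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
We give a short proof of the theorem of Deitmar and Horozov that smooth higher order invariants form a free module over the full invariants, with a basis of iterated integrals.
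The basis is obtained by averaging the monodromy against a partition of unity.
Neither Chen's de Rham theorem nor any cohomology is used.
We also show that the theorem holds precisely for manifolds with finite first Betti number, and we prove a version which is valid on every manifold.

\tableofcontents

\section*{Introduction}

A smooth function on the universal covering of a manifold $X$ is a higher order invariant if some power of the augmentation ideal of the fundamental group $\Ga$ annihilates it.
Homotopy invariant iterated integrals are examples; for surfaces see \cite{Sree}.
Deitmar and Horozov \cite[Theorem 3.2]{DH} proved that these examples, taken modulo an explicit ideal, yield a basis of all higher order invariants over $C^\infty(X)$.
Related results are known for lattices acting on Euclidean space \cite{KL} and for functions of moderate growth on coverings of affine curves \cite{EZ}.

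The proof in \cite{DH} rests on three theorems of Chen \cite{Alg,IPI}: the comparison with the bar construction, the de Rham theorem for $\Ga$, and the description of the relations among iterated integrals.
It combines them with a vanishing result in group cohomology.
In this paper all of these are replaced by one formula.
Let $\rho$ be a unipotent representation of $\Ga$, and let $u$ be a function whose translates form a partition of unity.
The average
$$
\sum_{\ga\in\Ga}u(\ga^{-1}x)\,\rho(\ga)
$$
is still a unipotent matrix, so it can be inverted.
Normalized at the base point, it is a matrix $U$ of iterated integrals with monodromy $\rho$.
If $v$ is any vector of functions with the same monodromy, then
$$
v=U\cdot(U^{-1}v)
$$
expresses $v$ by iterated integrals and full invariants.
The ideal and the freeness are then found by looking at a single orbit.

The closest earlier argument is Hain's elementary proof of Chen's de Rham theorem \cite{Hain}.
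He trivializes a filtered flat bundle so that the connection form is nilpotent, and expands the parallel transport in iterated integrals.
We owe this last step to him and to Chen.
The average is a closed formula which makes bundles and their trivialization unnecessary, and we apply it directly to the monodromy of the given function.
The function $u$ appears in \cite{DH}, where it splits additive cocycles.
Averaging in unipotent groups occurs in algebraic geometry in \cite{Yek}, and the factorization of $v$ is modelled on classical Floquet theory.

Two points that are implicit in \cite{DH} have to be made explicit.
The isomorphism in the theorem depends on a choice of representatives, and we prove it for every choice which respects length.
Further, the first Betti number has to be finite, since the theorem is false otherwise.
This condition holds whenever $\Ga$ is finitely generated.

Section 1 contains the notation and the one property of iterated integrals that we need.
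In Section 2 we carry out the averaging.
The main theorem is proved at the beginning of Section 3.
The remainder of that section, on which the proof does not depend, derives Chen's theorem and shows that the finiteness condition is necessary.
Section 4 extends the result to invariants with parabolic restrictions.

\section{Iterated integrals as functions on the covering}

Let $X$ be a connected, second countable smooth manifold with base point $x_0$, and let $\Ga=\pi_1(X,x_0)$.
The points of the universal covering $\tilde X$ are the homotopy classes of paths starting at $x_0$.
The class of the constant path is again called $x_0$, and $\Ga$ acts by $\ga[p]=[\ga p]$, where $\ga$ is traversed first.
We identify $R=C^\infty(X)$ with the algebra of $\Ga$-invariant smooth functions on $\tilde X$.
All functions and forms are complex valued.

The formula $(f|\ga)(x)=f(\ga x)$ makes $C^\infty(\tilde X)$ a right module over $\C\Ga$.
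Let $J\subset\C\Ga$ be the augmentation ideal, which is spanned by the elements $\ga-1$.
The invariants of order at most $s$ form the $R$-module
$$
\CH_s=\H_s^0(\Ga,C^\infty(\tilde X))=\{f\in C^\infty(\tilde X): f|a=0\text{ for all }a\in J^s\}.
$$
Using $\Z\Ga$, or the left action by inverses, gives the same space.
We call $f$ \emph{finite} if its translates $f|\ga$ span a finite-dimensional space.
The finite elements of $\CH_s$ form an $R$-submodule $\CF_s$.
Note that $\CF_0=\CH_0=0$.

For $1$-forms $\om_1,\dots,\om_r$ on $X$ and a smooth path $p:[0,1]\to X$, the iterated integral of length $r$ is
$$
\int_p\om_1\cdots\om_r=\int_{0\le t_1\le\dots\le t_r\le 1}p^*\om_1(t_1)\cdots p^*\om_r(t_r),
$$
and it equals $1$ for $r=0$.
It does not change under reparametrization, so products of paths may be taken to be smooth.
Cutting the simplex according to the number of $t_i$ that belong to the first path gives
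\begin{equation}\label{comp}
\int_{\ga p}\om_1\cdots\om_r-\int_p\om_1\cdots\om_r=\sum_{j=1}^r\int_\ga\om_1\cdots\om_j\int_p\om_{j+1}\cdots\om_r.
\end{equation}

Let $B_s=B_s(X)_{x_0}^\hom$ be the space of those functions on paths from $x_0$ which are linear combinations of iterated integrals of length $\le s$ and depend only on the homotopy class of the path.
Thus $B_0=\C$, and we put $B_{-1}=0$.
An element of $B_s$ is a function on $\tilde X$.
It is smooth, as one sees by using a fixed path followed by a variable segment in a chart.
We therefore regard $B_s$ as a subspace of $C^\infty(\tilde X)$; this inclusion is the map $\Psi$ of \cite{DH}.
With loops in place of paths one obtains the space $B_s(X)_{x_0,x_0}^\hom$.
Restriction to loops is restriction to the orbit $\Ga x_0$.

\begin{lemma}\label{length}
One has $B_s\subset\CF_{s+1}$.
If $F\in B_s$ vanishes on some $\Ga$-orbit, then $F\in\CF_s$.
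\end{lemma}

\prf
By (\ref{comp}), the function $F|(\ga-1)$ is a linear combination of finitely many iterated integrals of length $<s$, which do not depend on $\ga$.
So $F$ is finite, and $\ga-1$ maps $B_s$ to $B_{s-1}$.
Hence $J^{s+1}$ annihilates $F$, and $F|a$ is constant for $a\in J^s$.
If $F$ vanishes on an orbit, then so does this constant.
\qed

\section{The average}

Fix a smooth function $u$ on $\tilde X$ such that
$$
\sum_{\ga\in\Ga}u(\ga^{-1}x)=1,
$$
the sum being locally finite.
To get one, take a partition of unity on $X$ subordinate to evenly covered open sets, lift each member to one sheet, and add the lifts.

\begin{lemma}\label{average}
Let $\rho:\Ga\to\GL_n(\C)$ be a representation with $\rho(J^{s+1})=0$.
Then there is a map $U:\tilde X\to\GL_n(\C)$ with entries in $B_s$ such that $U(x_0)=1$ and $U(\ga x)=\rho(\ga)U(x)$.
\end{lemma}

\prf
The space $N=\rho(J)$ is closed under products and $N^{s+1}=0$.
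So the affine space $1+N$ is a group, and it contains $\rho(\Ga)$.
Therefore
$$
M(x)=\sum_{\ga\in\Ga}u(\ga^{-1}x)\rho(\ga),\qquad U(x)=M(x)M(x_0)^{-1}
$$
are smooth maps to $1+N$.
Reindexing the sum gives $U(\ga x)=\rho(\ga)U(x)$.
It follows that the $N$-valued form $\om=U^{-1}dU$ is $\Ga$-invariant, so it is a matrix of $1$-forms on $X$.
Along the lift of a path $p$ from $x_0$ we have $U=1+\int U\om$.
Substituting this equation into itself $s$ times, we get
$$
U([p])=1+\int_p\om+\int_p\om\om+\dots+\int_p\underbrace{\om\cdots\om}_{s},
$$
because the remainder contains $s+1$ factors from $N$.
The left side depends only on $[p]$, so the entries lie in $B_s$.
\qed

\begin{proposition}\label{span}
Every $f\in\CF_{s+1}$ is a finite sum $\sum_jg_je_j$ with $g_j\in R$ and $e_j\in B_s$.
If $f$ vanishes on $\Ga x_0$, one can arrange that $g_j(x_0)=0$ for all $j$.
\end{proposition}

\prf
Assume $f\ne0$.
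Let $v$ be a column vector whose entries, the first being $f$, form a basis of the span of the translates of $f$.
Then $v(\ga x)=\rho(\ga)v(x)$ for a representation $\rho$.
The two-sided ideal $J^{s+1}$ annihilates all translates of $f$, so $\rho(J^{s+1})=0$.
With $U$ as in Lemma \ref{average}, the vector $g=U^{-1}v$ is $\Ga$-invariant, and the first row of $v=Ug$ is the required sum.
If $f$ vanishes on $\Ga x_0$, then so do its translates, whence $g(x_0)=v(x_0)=0$.
\qed

\section{The module of invariants}

The linear combinations of all iterated integrals on paths from $x_0$ form an algebra under pointwise multiplication.
Let $K$ be the ideal generated by the functions $\int dg=g-g(x_0)$ with $g\in R$, and let $K_s=K\cap B_s$.

To map $B_s/K_s$ to functions one has to choose representatives.
We call a linear section $\sigma:B_s/K_s\to B_s$ \emph{filtered} if, for each $k\le s$, it maps the image of $B_k$ into $B_k$.
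Such sections exist: lift a basis adapted to the chain of these images.

\begin{theorem}\label{main}
Let $s\ge0$.
\begin{enumerate}[\rm (a)]
\item The restriction map $B_s\to B_s(X)_{x_0,x_0}^\hom$ has kernel $K_s$.
\item For every filtered section $\sigma$, the map $g\otimes\xi\mapsto g\,\sigma(\xi)$ is an isomorphism of $C^\infty(X)$-modules
$$
C^\infty(X)\otimes(B_s/K_s)\ \stackrel{\cong}{\longrightarrow}\ \CF_{s+1}.
$$
\item If the first Betti number $b_1(X)$ is finite, then
$$
\CF_{s+1}=\H_{s+1}^0(\Ga,C^\infty(\tilde X)).
$$
In particular, the latter is a free $C^\infty(X)$-module.
\end{enumerate}
\end{theorem}

\prf
(a) The generators of $K$ vanish on loops.
Conversely, if $F\in B_s$ vanishes on $\Ga x_0$, then Lemma \ref{length} and Proposition \ref{span} give $F=\sum_jg_je_j$ with $g_j(x_0)=0$.
So $F=\sum_j(\int dg_j)\,e_j\in K$.

(b) Put $\pi F=\sigma(F+K_s)$ and $W=\pi B_s$.
The projection $\pi$ preserves each $B_k$.
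By (a), the function $\pi F$ agrees with $F$ on $\Ga x_0$ and depends only on the values of $F$ there.
We have to show that multiplication $R\otimes W\to\CF_{s+1}$ is bijective.

For surjectivity, let $0\le k\le s$ and assume inductively that $\CF_k\subset RW$.
Write $f\in\CF_{k+1}$ as $\sum_jg_je_j$ with $e_j\in B_k$.
Each $e_j-\pi e_j\in B_k$ vanishes on $\Ga x_0$, so it lies in $\CF_k$ by Lemma \ref{length}.
Hence $e_j\in RW$, and so $f\in RW$.

For injectivity, let $\sum_ig_iw_i=0$ with $g_i\in R$ and linearly independent $w_i\in W$.
Fix $x\in\tilde X$.
The element $w=\sum_ig_i(x)w_i$ of $W$ vanishes on $\Ga x$.
If $w\in B_k$ with $1\le k\le s$, then $w\in\CF_k$ by Lemma \ref{length}, so $w=\sum_jh_je_j$ with $h_j\in R$ and $e_j\in B_{k-1}$.
Comparing values on $\Ga x_0$, we get
$$
w=\pi w=\pi\Big(\sum_jh_j(x_0)e_j\Big)\in B_{k-1}.
$$
By descent $w$ is constant, hence zero.
Thus $g_i(x)=0$ for all $i$.

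(c) The space $J/J^2\cong\Ga^{\rm ab}\otimes\C$ has dimension $b_1(X)$, and its $k$-th tensor power maps onto $J^k/J^{k+1}$.
So $\C\Ga/J^{s+1}$ is finite-dimensional, and every element of $\CH_{s+1}$ is finite.
\qed

Comparing the isomorphisms for $s$ and $s-1$ gives the graded form
$$
R\otimes\big(B_s/(K_s+B_{s-1})\big)\ \cong\ \CF_{s+1}/\CF_s,
$$
which is the form treated in the proof in \cite{DH}.
It does not depend on $\sigma$, since $K_s+B_{s-1}\subset\CF_s$.
In (b), on the other hand, an arbitrary section will not do.
For $X=\R$, $x_0=0$ and $s=1$, the function $1+x$ represents a basis of $B_1/K_1$, but does not generate $\CF_2=R$.

Two of the ingredients of the original proof now come out as consequences.

\begin{corollary}\label{chen}
The restriction map $B_s\to B_s(X)_{x_0,x_0}^\hom$ is surjective.
If $b_1(X)<\infty$, then its target equals $\Hom_\C(\C\Ga/J^{s+1},\C)$, which is Chen's theorem, and $\CH_{s+1}$ has rank $\dim\C\Ga/J^{s+1}$.
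\end{corollary}

\prf
Consider the finite functions $\lambda$ on $\Ga$ which are annihilated by $J^{s+1}$.
By the proof of Lemma \ref{length}, applied to loops, every element of the target is of this kind.
As in Proposition \ref{span}, any such $\lambda\ne0$ is the first entry of a vector $v$ with $v(\ga)=\rho(\ga)v(1)$ and $\rho(J^{s+1})=0$.
The first entry of $Uv(1)$ lies in $B_s$ and restricts to $\lambda$.
If $b_1(X)<\infty$, then the finiteness of $\lambda$ is automatic.
\qed

The hypothesis in (c) cannot be dropped, even if one asks only for freeness.
The next statement applies, for instance, to $X=\C\setminus\Z$.
Its proof adapts the classical argument that $\Z^\N$ is not a free abelian group \cite{Specker}.

\begin{proposition}
If $b_1(X)=\infty$, then $\CH_2$ is not a free $R$-module, and $\CF_{s+1}\ne\CH_{s+1}$ for all $s\ge1$.
\end{proposition}

\prf
Sending $f$ to $\ga\mapsto f|(\ga-1)$ gives a map $\CH_2\to\Hom(\Ga,R)$ with kernel $R$.
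It has an $R$-linear section, which sends $c$ to the function $\sum_\ga u(\ga^{-1}x)\,c(\ga)(x)$.
As $\Ga$ is countable, it follows that $\CH_2\cong R\oplus R^\N\cong R^\N$.

Suppose that $R^\N$ has a basis.
Countably many basis vectors span a submodule $L$ containing all finitely supported sequences, and $R^\N/L$ is free.
Choose $y\in X$ and functions $\beta_n\in R$ with $\beta_n(y)=1$ whose supports shrink to $y$.
For $(c_n)\in\C^\N$ let $m=(c_n\beta_n)$.
If $g\in R$ vanishes near $y$, then $gm\in L$.
So the coordinates of $m$ in $R^\N/L$ vanish away from $y$, hence everywhere, and $m\in L$.
Thus evaluation at $y$ maps $L$ onto $\C^\N$.
This is impossible, because $\C^\N$ has uncountable dimension.

Since $\CF_2$ is free by Theorem \ref{main}, some element of $\CH_2\subset\CH_{s+1}$ is not finite.
\qed

\section{Parabolic elements}

Let $P\subset\Ga$ be stable under conjugation and let $\gen P$ be the normal subgroup it generates.
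Write $\CH_{P,s}$, $\CF_{P,s}$, $B_{P,s}$ and $K_{P,s}$ for the subspaces of $\gen P$-invariant functions in $\CH_s$, $\CF_s$, $B_s$ and $K_s$.
The first of these is the space $\H_{P,s}^0(\Ga,C^\infty(\tilde X))$ of \cite{DH}.

\begin{theorem}
The kernel of the restriction of $B_{P,s}$ to loops is $K_{P,s}$, and every filtered section induces an isomorphism
$$
C^\infty(X)\otimes(B_{P,s}/K_{P,s})\ \stackrel{\cong}{\longrightarrow}\ \CF_{P,s+1}.
$$
If $\Hom(\Ga/\gen P,\C)$ is finite-dimensional, then $\CF_{P,s+1}=\CH_{P,s+1}$.
\end{theorem}

\prf
If $f$ is $\gen P$-invariant, then so are its translates.
The representation $\rho$ in Proposition \ref{span} is then trivial on $\gen P$, so the entries of $U$ lie in $B_{P,s}$.
With this addition the proof of Theorem \ref{main} applies unchanged, with $\Ga/\gen P$ in place of $\Ga$ in part (c).
\qed

In \cite[Section 4]{DH} the invariance of an iterated integral under $\gen P$ is required only on the orbit $\Ga x_0$.
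This defines a larger space, which need not lie in $\CH_{P,s+1}$.
An example is $x\sin(2\pi x)\in B_2$ for $X=\R/\Z$, $x_0=0$ and $P=\Ga$.
The quotient modulo $K$ is nevertheless the same as ours, because the proof of Corollary \ref{chen} lifts a $\gen P$-invariant $\lambda$ to an element of $B_{P,s}$.

\end{document}
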